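\documentclass{amsart}
\usepackage{fullpage,amsmath,amssymb,amsthm}

\newtheorem{maintheorem}{Theorem}
\renewcommand{\themaintheorem}{\Alph{maintheorem}}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defin}[thm]{Definition}
\newtheorem*{NaC}{Notation and Convention}
\theoremstyle{remark}
\newtheorem{ex}[thm]{Example}
\newtheorem*{rmk*}{Remark}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fl}{\mathfrak{l}}
\newcommand{\tT}{\widetilde{T}}
\newcommand{\GIT}{/\!\!/}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\SO}{SO}
\DeclareMathOperator{\Sp}{Sp}
\DeclareMathOperator{\Spin}{Spin}
\DeclareMathOperator{\rank}{rank}
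\DeclareMathOperator{\im}{im}

\title{Connected components of generic character varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that the character varieties of a punctured sphere with generic semisimple
local monodromy are connected for every simply connected group of type $D$ or $E$.
This extends the connectedness theorem of Hausel, Letellier and Rodriguez-Villegas
from type $A$ to all simply laced groups. Along the way, we find a numerical
condition, valid in every type, which must hold whenever a generic character variety
with one regular local monodromy is disconnected. We use it to list the disconnected
varieties of this kind for symplectic and odd spin groups. For the latter, the number
of components is unbounded.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

\subsection*{Generic character varieties}

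Let $G$ be a simply connected almost simple complex group with maximal torus $T$ and
Weyl group $W$. Let $\mathbf{C}=(C_1,\dots,C_s)$ be a tuple of semisimple conjugacy
classes. The character variety
\[
\cM(\mathbf{C})=\{(x_1,\dots,x_s)\in C_1\times\dots\times C_s \mid x_1\cdots x_s=1\}\GIT G
\]
parametrizes $G$-local systems on the $s$-punctured sphere with local monodromy in
the given classes. Let $\Omega$ be the set of $W$-conjugates of the fundamental
weights. The tuple $\mathbf{C}$ is called \emph{generic} if
\[
\omega(t_1\cdots t_s)\neq 1\qquad\text{for all }\omega\in\Omega\text{ and all }t_i\in C_i\cap T.
\]
For $G=\SL_n$ this is the condition of \cite{HLRV11}. It prevents the local systems
from having a parabolic reduction, so that $\cM(\mathbf{C})$ is an orbifold of
dimension $\sum_i\dim C_i-2\dim G$.

Hausel, Letellier and Rodriguez-Villegas \cite[Theorem 5.1.1]{HLRV13} proved that a
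non-empty generic character variety is connected when $G=\SL_n$. For closed surfaces
of genus at least two, connectedness holds for every simply connected group by
\cite{Li93}. This leads to the question of which simply connected groups have
connected generic character varieties.

Two kinds of results are available outside type $A$. When all the classes are regular,
the components were counted in \cite{KNP} and \cite{KNWG}. When the classes are
sufficiently large or numerous, the trivial character dominates the Frobenius formula
and one can apply character bounds such as those of \cite{LST20}. Neither method
reaches tuples containing several small classes. Such tuples can give disconnected
varieties: the $G_2$-character varieties of Boalch and Paluba \cite{BP16} are unions
of up to three cubic surfaces.

Our first result answers the question for simply laced groups. It is proved in
\S\ref{ssec:proofA}.

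\begin{maintheorem}\label{thmA}
Assume that $G$ is simply laced. For every generic tuple $\mathbf{C}$ of semisimple
classes, the variety $\cM(\mathbf{C})$ is empty or connected.
\end{maintheorem}

In particular, if $\sum_i\dim C_i=2\dim G$, then there is at most one local system
with the given local monodromy. Thus Katz's theorem that cohomological rigidity
implies physical rigidity \cite[Theorem 1.1.2]{Kat96} holds for simply connected
simply laced groups when the local monodromy is generic and semisimple. Simple
connectedness cannot be dropped, as shown by an example for $\mathrm{PGL}_2$ in
\cite{KNP}.

\subsection*{Symplectic and odd spin groups}

In types $D$ and $E$, a generic tuple always contains a regular class. In types $B$
and $C$ we take this as a hypothesis, and obtain two families of exceptions. The next
statement summarizes Propositions \ref{prop:orthogonal}, \ref{prop:typeB} and
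\ref{prop:symplectic}.

\begin{maintheorem}\label{thmB}
Let $\mathbf{C}$ be generic, with $C_s$ regular and $\cM(\mathbf{C})\neq\emptyset$.
Choose $x_i\in C_i$.
\begin{enumerate}
\item Let $G=\Sp_{2n}$ with $n\geq2$. Let $\Sigma\subset\{\pm1\}$ be the set of
products $\epsilon_1\cdots\epsilon_{s-1}$ of signs $\epsilon_i=\pm1$ satisfying
$\sum_{i<s}\rank(x_i-\epsilon_i)=2n$. Then $\cM(\mathbf{C})$ has exactly
$2^{|\Sigma|}$ connected components.
\item Let $G=\Spin_{2n+1}$ with $n\geq3$. Then $\cM(\mathbf{C})$ is disconnected if
and only if exactly two of $x_1,\dots,x_{s-1}$ are non-central and each of these two
has an eigenvalue $a\neq\pm1$ of multiplicity $n$ on $\C^{2n+1}$. In this case
$\cM(\mathbf{C})$ is a finite set with at least $2^{\lfloor n/2\rfloor}$ points.
\end{enumerate}
\end{maintheorem}

Both kinds of exception occur for every $n$.

\subsection*{A numerical criterion}

We deduce both theorems from one statement which is independent of the type. For a
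root $\alpha$, let $e_\alpha\in\fg$ be a root vector. The following is a consequence
of Proposition \ref{prop:stein} and Theorem \ref{thm:main}.

\begin{maintheorem}\label{thmC}
Fix $C_1,\dots,C_{s-1}$. The number of connected components of $\cM(\mathbf{C})$ is
the same for all regular classes $C_s$ which make $\mathbf{C}$ generic. If this number
exceeds one, then there are a root $\alpha$ and elements $x_i\in C_i$ $(i<s)$ fixing
$e_\alpha$ such that
\[
\sum_{i<s}\bigl(\dim G\cdot e_\alpha-\dim Z_G(x_i)\cdot e_\alpha\bigr)=\dim G\cdot e_\alpha.
\]
\end{maintheorem}

The proof studies the Stein factorization of the map
$C_1\times\dots\times C_{s-1}\to T/W$ given by the invariants of the product. A point
count shows that the resulting finite cover of $T/W$ is a quotient of a torus. A
dimension estimate for attracting sets then shows that its ramification can be seen on
a divisor of $C_1\times\dots\times C_{s-1}$. The general point of this divisor is fixed
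by a root subgroup, which gives the equality above.

The idea of describing the Stein factorization of an invariant moment map by a subgroup
of the Weyl group is due to Knop \cite{Kno90}, who treated cotangent bundles. Losev
\cite{Los09} studied it for affine Hamiltonian varieties, including the
equidimensionality of the map and the role of the $\SL_2$-module $\C^2\oplus\C^2$.
We follow this strategy for a group-valued moment map, where no contracting action is
available, and prove directly the statements that we need.

\begin{rmk*}
Some cases outside the simply laced types remain open. We do not treat generic tuples
without a regular class in types $B$, $C$, $F_4$ and $G_2$. For $F_4$ and $G_2$ we
obtain only Theorem \ref{thmC} and Proposition \ref{prop:FG}.
\end{rmk*}

\begin{NaC}$ $
\begin{itemize}
\item Varieties are complex, except in \S\ref{ssec:elementary} and \S\ref{ssec:hecke}.
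A general point of an irreducible variety is a point of a suitable dense open subset.
\item We write $r$ for the rank of $G$. Groups act on tuples by simultaneous
conjugation. The stabilizer of $y$ is $G_y$, and $\fg_y$ is its Lie algebra.
\item Levi subgroups contain $T$. For a Levi subgroup $M$, we write $M'$ for its
derived group and $Q_M^\vee$ for its coroot lattice.
\item We use the standard dimensions of nilpotent orbits; see \cite{CM93}.
\end{itemize}
\end{NaC}

\section{The product map}

In this section we realize the character varieties as quotients of the fibres of a
single morphism.

\subsection{Results from invariant theory}

A tuple in a connected reductive group $M$ is called \emph{irreducible} if it lies in
no proper parabolic subgroup of $M$. We will use the following facts.
\begin{itemize}
\item (Steinberg \cite{Ste65,Ste68}.) We have $T/W\cong\mathbb{A}^r$. All fibres of the
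quotient map $\chi\colon G\to T/W$ have dimension $\dim G-r$. The map $\chi$ is smooth
exactly at the regular elements, whose complement has codimension $3$. Centralizers of
semisimple elements are connected.
\item (Richardson \cite{Ric88}.) The $M$-orbit of a tuple is closed if and only if the
tuple generates a subgroup with reductive Zariski closure. A tuple is irreducible if
and only if its orbit is closed and its stabilizer is finite modulo the centre.
\item (Luna \cite{Lun73,Lun75}.) Let $Y$ be a smooth affine $G$-variety. Near a closed
orbit $G\cdot y$ with normal space $N$, the map $Y\to Y\GIT G$ is \'etale locally
isomorphic to $G\times^{G_y}N\to N\GIT G_y$. For a torus $S\subset G$, the map
$Y^S\GIT Z_G(S)\to Y\GIT G$ is finite.
\end{itemize}

\subsection{Generic fibres}

Put $m=s-1$ and fix semisimple classes $C_1,\dots,C_m$. Set
\[
Y=C_1\times\dots\times C_m,\qquad \mu(x_1,\dots,x_m)=x_1\cdots x_m,\qquad
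\psi=\chi\circ\mu\colon Y\to T/W.
\]
The variety $Y$ is smooth, affine and irreducible. Let
$A=\{t_1\cdots t_m\mid t_i\in C_i\cap T\}$, and let $T^\circ$ be the set of regular
$t\in T$ such that $\omega(t)\neq\omega(a)$ for all $\omega\in\Omega$ and $a\in A$.
Suppose that $C_s$ is the class of $t^{-1}$, with $t\in T$ regular. Then $\mathbf{C}$ is
generic exactly when $t\in T^\circ$, and
\[
\cM(\mathbf{C})\cong Y_t\GIT T,\qquad\text{where } Y_t=\mu^{-1}(t).
\]
As $T$ is connected, $\cM(\mathbf{C})$ and $Y_t$ have the same number of connected
components.

\begin{lem}\label{lem:differential}
Let $y\in Y$.
\begin{enumerate}
\item After right translation, the image of $d_y\mu$ is $\fg_y^\perp$.
\item The map $\psi$ is smooth at $y$ if and only if $\mu(y)$ is regular and $\fg_y=0$.
\end{enumerate}
\end{lem}

\begin{proof}
The image of $d_y\mu$ is $\sum_i\Ad(x_1\cdots x_{i-1})(1-\Ad x_i)\fg$. By induction on
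$i$, a vector is orthogonal to the first $i$ summands exactly when it is fixed by
$x_1,\dots,x_i$. This proves (1).

If $\psi$ is smooth at $y$, then $\chi$ is smooth at $\mu(y)$, so $\mu(y)$ is regular.
For regular $\mu(y)$, the kernel of $d\chi$ is the tangent space
$\fg_{\mu(y)}^\perp$ of the conjugacy class, which lies in $\fg_y^\perp$. Hence
$d_y\psi$ is onto if and only if $d_y\mu$ is onto.
\end{proof}

Part (1) holds with the same proof for classes in a Levi subgroup.

\begin{lem}\label{lem:generic}
Let $t\in T^\circ$. Every point of $Y_t$ is irreducible, and $\mu$ is smooth along
$Y_t$. If $Y_t\neq\emptyset$, then $\psi$ is dominant, a general point of $Y$ has finite
stabilizer, and
\begin{equation}\label{eq:dimbound}
\dim Y\geq\dim G+r.
\end{equation}
\end{lem}

\begin{proof}
Suppose that a conjugate of $y\in Y_t$ lies in a standard maximal parabolic subgroup
$P$. The corresponding fundamental weight $\omega$ is a character of $P$, and every
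semisimple element of $P$ is $P$-conjugate into $T$. Applying $\omega$ to the product
gives $\omega(wt)=\omega(a)$ for some $w\in W$ and $a\in A$, which is excluded.
Thus $y$ is irreducible and has finite stabilizer, and $\mu$ is smooth at $y$. Finally,
$T$ acts on $Y_t$ with finite stabilizers, so $\dim Y-\dim G=\dim Y_t\geq r$.
\end{proof}

\section{Point counts and the Stein factorization}

We show here that the components of the fibres $Y_t$ are separated by an isogeny of
$T$. The proof counts points over a finite field $k=\mathbb{F}_q$. In
\S\ref{ssec:elementary} and \S\ref{ssec:hecke}, the group $G$ is split over $k$ and
$C_i$ is the class of an element of $T(k)$. An integer is called \emph{uniform} if it
can be chosen to depend only on the root system and on $m$.

\subsection{Elementary functions}\label{ssec:elementary}

Put $H=T(k)$ and $\mathbf{N}=N_G(T)(k)$. For a Levi subgroup $M$, put
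$H_M=(T\cap M')(k)=Q_M^\vee\otimes k^\times$, and let $H_M^\nu$ be its subgroup of
$\nu$-th powers. We identify functions on $\mathbf{N}$ with elements of the group
algebra $\C[\mathbf{N}]$.

\begin{defin}
Let $a\in H$. A function on $\mathbf{N}$ is \emph{elementary of type $(M,a,\nu)$} if its
support lies in a single coset of $H$ and in $aM'(k)$, and if it is invariant under left
translation by $H_M^\nu$. For a $W$-stable subset $A_1\subset H$, we write
$\cV(A_1,\nu)$ for the span of these functions, over all $M$ and all $a\in A_1$.
\end{defin}

The space $\cV(A_1,\nu)$ is stable under conjugation by $\mathbf{N}$. For a root $\beta$,
let $\sigma_\beta\in\C[\mathbf{N}]$ be the average of the lifts of $s_\beta$ which lie in
the corresponding root $\SL_2$. These lifts form a coset of $\beta^\vee(k^\times)$, so
$\sigma_\beta\in\cV(\{1\},1)$. If $n\in\mathbf{N}$ lies over $w$, then
$n\sigma_\beta n^{-1}=\sigma_{w\beta}$.

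\begin{lem}\label{lem:convolution}
There is a uniform integer $c_0$ such that
$\cV(A_1,\nu)\,\cV(A_2,\nu)\subset\cV(A_1A_2,c_0\nu)$.
\end{lem}

\begin{proof}
Let $\varphi_j$ be elementary of type $(M_j,a_j,\nu)$ and supported over $w_j\in W$.
Then $w_j$ belongs to the Weyl group of $M_j$. Let $M$ be the smallest Levi subgroup
containing $M_1$ and $M_2$. The product $\varphi_1\varphi_2$ is supported over $w_1w_2$
and in $a_1a_2M'(k)$. It is left invariant under $H_{M_1}^\nu$ and under
$w_1(H_{M_2}^\nu)$. The lattice
\[
Q^\vee_{M_1}+w_1Q^\vee_{M_2}=Q^\vee_{M_1}+Q^\vee_{M_2}
\]
has finite index in $Q_M^\vee$. We take for $c_0$ a common multiple of these finitely
many indices.
\end{proof}

\subsection{The Yokonuma--Hecke algebra}\label{ssec:hecke}

Let $U\subset G(k)$ be the group of points of the unipotent radical of a Borel subgroup
containing $T$. Put $\mathbf{e}=|U|^{-1}\sum_{u\in U}u$. By the Bruhat decomposition,
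\[
\tau\colon\C[\mathbf{N}]\longrightarrow\mathbf{e}\,\C[G(k)]\,\mathbf{e},\qquad
n\longmapsto\mathbf{e}n\mathbf{e}
\]
is a linear isomorphism. We recall the multiplication in the target \cite{Yok67}. We have
$\tau(n)\tau(n')=\tau(nn')$ if the lengths of the images of $n$ and $n'$ in $W$ add. Let
$\alpha$ be a simple root, and let $n_\alpha$ be a lift of $s_\alpha$ in its root $\SL_2$.
The Bruhat decomposition of $\SL_2$ gives
\begin{equation}\label{eq:quadratic}
\tau(n_\alpha)\tau(n_\alpha^{-1})=q^{-1}\tau(1)+(1-q^{-1})\tau(\sigma_\alpha).
\end{equation}
Let $n$ and $n'$ lie over $w$ and $w'$. Induction on $\ell(w)$ yields
\begin{equation}\label{eq:product}
\tau(n)\tau(n')=\tau(\rho_{w,w'}\,nn'),
\end{equation}
where $\rho_{w,w'}$ is a linear combination of products of at most $\ell(w)$ of the
$\sigma_\beta$ and does not depend on the lifts $n,n'$.

\begin{lem}\label{lem:class}
Let $C$ be the class of an element of $H$, and put $1_C=\sum_{x\in C(k)}x$. Then
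$\mathbf{e}1_C\mathbf{e}\in\tau(\cV(C\cap T,\nu))$ for a uniform integer $\nu$.
\end{lem}

\begin{proof}
Let $\lambda$ be the linear form on $\C[G(k)]$ which extends the indicator function of
$C(k)$. It is a trace. For $w\in W$, let $\lambda_w$ be the function
$n\mapsto\lambda(\tau(n))$ on the lifts of $w$, extended by zero. The coefficient of
$\tau(n)$ in $\mathbf{e}1_C\mathbf{e}$ is
\[
|C(k)\cap UnU|=|UnU|\,\lambda(\tau(n)),
\]
and $|UnU|$ depends only on $w$. So it suffices to show that
$\lambda_w\in\cV(C\cap T,\nu)$.

We use two results of Geck and Pfeiffer \cite[\S\S3.1--3.2]{GP00}. First, any $w$ can be
moved to an element of minimal length in its conjugacy class by successive conjugations
by simple reflections, none of which increases the length. Second, suppose that $w$ has
minimal length in its class, and let $M$ be the smallest standard Levi subgroup whose
Weyl group contains $w$. Then $1-w$ is injective on $Q_M^\vee$.

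Assume first that $w$ has minimal length. Let $P$ be the standard parabolic subgroup with
Levi factor $M$. If $n$ lies over $w$, then $UnU\subset P$, and the map $P\to M/M'$ is
constant on $UnU$. An element of $C\cap P$ is $P$-conjugate into $C\cap T$. Hence
$\lambda_w$ is supported on the union of the cosets $aM'(k)$ with $a\in C\cap T$.
Moreover, $\lambda_w$ is invariant under $n\mapsto hnh^{-1}=h\,w(h)^{-1}n$ for $h\in H_M$.
Since $(1-w)Q_M^\vee$ has finite index in $Q_M^\vee$, the restriction of $\lambda_w$ to
each of these cosets is elementary for a uniform $\nu$.

In general we argue by induction on $\ell(w)$, and then on the number of conjugations
needed. Let $w'=s_\alpha ws_\alpha\neq w$ be the first step. If $\ell(w')=\ell(w)$, then
$w$ has a reduced expression beginning or ending with $s_\alpha$. Moving this factor to
the other end and using the trace property shows that $\lambda_w$ is a conjugate of
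$\lambda_{w'}$. If $\ell(w')=\ell(w)-2$, write $n=n_\alpha^{-1}n'n_\alpha$. By
\eqref{eq:quadratic},
\[
\lambda_w(n)=\lambda\bigl(\tau(n_\alpha)\tau(n_\alpha^{-1})\tau(n')\bigr)
=q^{-1}\lambda_{w'}(n')+(1-q^{-1})(\sigma_\alpha\lambda_{s_\alpha w'})(n').
\]
Both $w'$ and $s_\alpha w'$ are shorter than $w$, so Lemma \ref{lem:convolution} completes
the induction.
\end{proof}

\begin{prop}\label{prop:count}
There is a uniform integer $\nu$ such that $|Y_t(k)|=|Y_{t'}(k)|$ whenever
$t,t'\in T^\circ(k)$ and $t^{-1}t'\in H^\nu$.
\end{prop}

\begin{proof}
The elements $1_{C_i}$ are central. By Lemmas \ref{lem:convolution} and \ref{lem:class}
and by \eqref{eq:product}, we have
\[
\mathbf{e}\,1_{C_1}\cdots1_{C_m}\,\mathbf{e}=\prod_i\mathbf{e}1_{C_i}\mathbf{e}=\tau(\varphi),
\qquad\varphi\in\cV(A,\nu),
\]
with $\nu$ uniform. For $t\in H$, the value $\varphi(t)$ is the number of $y\in Y(k)$ with
$\mu(y)\in tU$. If $t$ is regular, then every element of $tU$ is $U$-conjugate to $t$, and
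so $\varphi(t)=|U|\,|Y_t(k)|$.

Every proper Levi subgroup $M$ has a character belonging to $\Omega$. Therefore an
elementary function of type $(M,a,\nu)$ with $M\neq G$ and $a\in A$ vanishes on
$T^\circ(k)$. Those with $M=G$ are invariant under $H^\nu$.
\end{proof}

\subsection{The Stein factorization}

We return to the complex numbers. Fix an even integer $\nu$ as in Proposition
\ref{prop:count}. Let $\tT$ be a copy of $T$, mapping to $T$ by $u\mapsto u^\nu$. The cover
$\tT\to T/W$ is Galois with group $\widetilde W=T[\nu]\rtimes W$, and it is \'etale over the
regular semisimple locus.

When $\psi$ is dominant, let $K_1$ be the algebraic closure of $K_0=\C(T/W)$ in $\C(Y)$, and
let $B$ be the normalization of $T/W$ in $K_1$. Since $Y$ is normal, $\psi$ factors as
$Y\to B\to T/W$.

\begin{prop}\label{prop:stein}
The number $c$ of connected components of $Y_t$ is independent of $t\in T^\circ$. If $c>0$,
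then $[K_1:K_0]=c$ and $B\cong\tT/W'$ for a subgroup $W'\subset\widetilde W$.
\end{prop}

\begin{proof}
Let $\tT^\circ\subset\tT$ be the preimage of $T^\circ$, and put $Z=Y\times_G\tT^\circ$. By
Lemma \ref{lem:generic}, the map $Z\to\tT^\circ$ is smooth of relative dimension
$\dim Y-\dim G$. Let $c$ be the number of components of $Z$.

Fix $u\in\tT^\circ$ and put $t=u^\nu$. Spread out the classes $C_i$, the point $u$, and the
components of $Z$ and $Y_t$ over a finitely generated subring of $\C$. After localizing this
ring, we may assume that in every fibre $t$ stays in $T^\circ$, and the components stay
disjoint and geometrically irreducible of the same dimension. For every finite extension $k$
of the residue field at a closed point, Proposition \ref{prop:count} gives
\[
|Z(k)|=|\tT^\circ(k)|\cdot|Y_t(k)|.
\]
Comparing leading terms by the Lang--Weil estimate \cite{LW54}, we find that $Y_t$ has $c$
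components.

Assume that $c>0$. For $t\in T^\circ$ we have $\psi^{-1}(\chi(t))=G\times^TY_t$, whence
$[K_1:K_0]=c$. Similarly, $Y\times_{T/W}\tT^\circ=G\times^TZ$ has $c$ components. Thus
$\C(Y)\otimes_{K_0}\C(\tT)$ is a product of $c$ fields. As $K_1$ is algebraically closed in
$\C(Y)$, the same holds for $K_1\otimes_{K_0}\C(\tT)$. This algebra has dimension $c$ over
$\C(\tT)$, so it is split. Hence $K_1$ embeds into $\C(\tT)$ over $K_0$.
\end{proof}

\section{The attractor correspondence}

The map $Y\to B$ is not proper, so it could a priori miss the general point of a ramification
divisor. In this section we exclude this possibility. We assume throughout that $c>0$.

Let $P\supset T$ be a parabolic subgroup with Levi factor $M$ and unipotent radical $U_P$.
Choose $t_i\in C_i\cap T$ and put
\[
F=\prod_iM\cdot t_i,\qquad F^+=\prod_iP\cdot t_i.
\]
For a cocharacter defining $P$, the variety $F$ is a component of the fixed locus in $Y$ and
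$F^+$ is its attracting set. We obtain a correspondence $F\leftarrow F^+\rightarrow Y$. There
are finitely many such correspondences. Every tuple of $Y$ contained in $M$ lies in some $F$,
and every tuple contained in $P$ lies in some $F^+$.

Counting the roots which are non-trivial on $t_i$ gives
$2\dim P\cdot t_i=\dim C_i+\dim M\cdot t_i$. Setting
\[
n(F)=\tfrac12(\dim Y-\dim F)-\dim U_P,
\]
we deduce
\begin{equation}\label{eq:sweep}
\dim G\cdot F^+\leq\dim Y-n(F),\qquad\dim G\cdot F\leq\dim Y-2n(F).
\end{equation}
Let $z(M)$ be the dimension of the centre of $M$. Since $\mu(F)\subset t_1\cdots t_mM'$, the
set $\psi(F^+)=\psi(F)$ has codimension at least $z(M)$.

\begin{lem}\label{lem:levi}
Assume that $M\neq G$ and that $F$ contains a tuple which is irreducible in $M$. Then
$\psi(F)$ has codimension exactly $z(M)$, and $2n(F)\geq z(M)+1$.
\end{lem}

\begin{proof}
By Lemma \ref{lem:differential}(1) for $M$, the map $F\to t_1\cdots t_mM'$ is smooth at an
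irreducible tuple. This gives the first claim.

Richardson's theorem shows that $\dim F\GIT M=\dim F-\dim M+z(M)$. The map
$F\GIT M\to Y\GIT G$ is finite by Luna's theorem. Its image is not dense, because $\psi$ is
dominant and $\psi(F)$ is not dense. Therefore
\[
\dim F-\dim M+z(M)\leq\dim Y\GIT G-1\leq\dim Y-\dim G-1,
\]
which is the second claim.
\end{proof}

\begin{prop}\label{prop:divisor}
Let $D\subset Y$ be a $G$-stable prime divisor.
\begin{enumerate}
\item The set $\psi(D)$ has codimension at most one in $T/W$.
\item For general $y\in D$, the group $G_y$ contains no non-trivial torus.
\end{enumerate}
\end{prop}

\begin{proof}
Suppose first that $D$ contains an irreducible tuple. Then $\mu$ is smooth at a general point
of $D$, so $\mu(D)$ has codimension at most one. Since the fibres of $\chi$ are
equidimensional, (1) follows.

Otherwise, $D$ lies in the closure of some $G\cdot F^+$ with $P\neq G$. Choose $P$ of minimal
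dimension with this property. Then $F$ contains a tuple which is irreducible in $M$. Indeed,
if it did not, every tuple of $F^+$ would lie in a parabolic subgroup strictly contained in
$P$. By \eqref{eq:sweep} we have $n(F)\leq1$, so Lemma \ref{lem:levi} forces $z(M)=n(F)=1$.
Thus $D$ is the closure of $G\cdot F^+$, and $\psi(D)$ has codimension one. This proves (1).

If (2) fails, then $D$ lies in the closure of some $G\cdot F$ with $M\neq G$. By (1), the set
$\psi(F)$ has codimension one. So $F$ contains a tuple which is irreducible in $M$: the other
tuples lie in non-maximal parabolic subgroups and are mapped into a set of codimension two.
Lemma \ref{lem:levi} gives $n(F)\geq1$. Then $\dim G\cdot F\leq\dim Y-2$ by \eqref{eq:sweep},
which is a contradiction.
\end{proof}

\section{Proof of the numerical criterion}

We now prove a more precise form of Theorem \ref{thmC}.

\begin{thm}\label{thm:main}
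Assume that $c>1$. Then $B\to T/W$ is ramified over some prime divisor $\Delta\subset T/W$.
For any such $\Delta$, there exist a root $\alpha$ and a $G$-stable prime divisor
$D\subset Y$ with the following properties.
\begin{enumerate}
\item The divisor $\Delta$ is the image of a component of $\ker\alpha$, and $\psi(D)$ is dense
in $\Delta$.
\item A general point of $D$ is conjugate to a tuple $y=(x_1,\dots,x_m)$ such that
$\fg_y=\C e_\alpha$ and the semisimple part of $\mu(y)$ lies in this component.
\item Put $d=\dim G\cdot e_\alpha$ and $d_i=\dim Z_G(x_i)\cdot e_\alpha$. Then
\begin{equation}\label{eq:critical}
\sum_{i=1}^m(d-d_i)=d.
\end{equation}
\end{enumerate}
\end{thm}

\begin{proof}
The space $T/W\cong\mathbb{A}^r$ is simply connected, so purity of the branch locus provides
$\Delta$. Let $\Delta_B\subset B$ be a ramified prime divisor over $\Delta$. Since $B$ is a
quotient of $\tT$, the divisor $\Delta$ is the image of a component of $\ker\alpha$ for some
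root $\alpha$.

The ring $\C[\tT]$ is factorial, so the preimage of $\Delta_B$ in $\tT$ has an equation. The
product of its $W'$-translates is a function $f\in\C[B]$ with zero set $\Delta_B$. Every
invertible function on $Y$ is constant, because $G^m$ maps onto $Y$ and $G$ is semisimple.
Hence the pullback of $f$ to $Y$ has a zero. Let $D$ be a component of its zero set. It is
$G$-stable, and it dominates $\Delta_B$ by Proposition \ref{prop:divisor}(1). This proves (1).

The pullback of an equation of $\Delta$ vanishes to order at least two along $D$. So $\psi$ is
not smooth at a general point $y\in D$. Suppose that $\fg_y=0$. Then $\mu(D)$ has codimension
one in $G$, so $\mu(y)$ is regular. This contradicts Lemma \ref{lem:differential}(2). By
Proposition \ref{prop:divisor}(2), the identity component of $G_y$ is therefore a non-trivial
unipotent group. After conjugation, the semisimple part of $\mu(y)$ is a general point of the
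given component of $\ker\alpha$. Its centralizer contains $G_y$ and has only the roots
$\pm\alpha$. Conjugating inside this centralizer, we obtain (2).

Put $O=G\cdot e_\alpha$. Each centralizer $Z_G(x_i)$ has finitely many nilpotent orbits in its
Lie algebra. Consequently $\{(x,e)\in C_i\times O\mid\Ad(x)e=e\}$ is a finite union of
$G$-orbits. Let $I_i$ be the orbit of $(x_i,e_\alpha)$ for general $y$. It is a fibre bundle over
$O$, and $\dim I_i=\dim C_i+d_i$. Thus
\[
I_1\times_O\dots\times_OI_m\subset Y\times O
\]
has pure dimension $\dim Y+d-\sum_i(d-d_i)$. Choose an irreducible component $I$ whose image in
$Y$ contains a dense subset of $D$. This image consists of points with infinite stabilizer, so
it is not dense in $Y$, and its closure is $D$. The variety $I$ is stable under scaling of $e$.
By (2), the general fibre of $I\to D$ therefore has dimension one. Hence $\dim I=\dim Y$, which
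is \eqref{eq:critical}.
\end{proof}

Note that the summand $d-d_i$ is zero when $x_i$ is central, and is always less than $d$.

\section{Applications to classical groups}

In this section we solve \eqref{eq:critical} for spin and symplectic groups. We denote the
standard representation by $V$ and its non-zero weights by $\pm\varepsilon_j$. We keep the
notation of Theorem \ref{thm:main}.

The following observation applies to both families. Suppose that
$\alpha=\varepsilon_1-\varepsilon_2$. Then $\Pi=\im e_\alpha$ is an isotropic plane preserved by
every $x_i$. The eigenvalues of $\mu(y)$ on $\Pi$ have the form $z,z^{-1}$. Here $z$ takes
infinitely many values as $y$ varies, because $\varepsilon_1$ is non-constant on each component
of $\ker\alpha$. It follows that
\begin{equation}\label{eq:nonscalar}
\text{at least two of the $x_i$ act on $\Pi$ by non-scalar maps.}
\end{equation}

\subsection{Spin groups}

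\begin{prop}\label{prop:orthogonal}
Let $G=\Spin_N$ with $N\geq7$, and assume that $c>1$. Then $N=2n+1$ is odd, exactly two of the
classes $C_1,\dots,C_m$ are non-central, and each of these two has an eigenvalue $a\neq\pm1$ of
multiplicity $n$.
\end{prop}

\begin{proof}
Suppose first that $N$ is odd and $\alpha$ is short. Then $e_\alpha$ has a single non-trivial
Jordan block, of size $3$, and $d=2N-4$. The eigenspaces of $x_i$ for $a$ and $a^{-1}$ are dual
to each other. So this block lies in an eigenspace for $1$ or $-1$, say of dimension $N_i$, and
$d_i=2N_i-4$. Equation \eqref{eq:critical} reads $\sum_i(N-N_i)=N-2$. For every tuple in $Y$, the
corresponding eigenspaces thus meet in dimension at least two. So every $\mu(y)$ has a repeated
eigenvalue, which contradicts the dominance of $\psi$.

We may therefore take $\alpha=\varepsilon_1-\varepsilon_2$, so that $d=2N-6$. The element
$e_\alpha$ spans $\bigwedge^2\Pi\subset\bigwedge^2V=\fg$, so each $x_i$ has determinant one on
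$\Pi$. There are two possibilities.
\begin{itemize}
\item The element $x_i$ acts on $\Pi$ by a sign, whose eigenspace in $V$ has dimension $N_i$.
Then $d_i=2N_i-6$ and $(d-d_i)/2=N-N_i$.
\item It has eigenvalues $a^{\pm1}\neq\pm1$ on $\Pi$, each of multiplicity $m_i\leq N/2$ in $V$.
Then $e_\alpha$ is a rank one element of $\mathfrak{gl}_{m_i}$, so $d_i=2m_i-2$ and
$(d-d_i)/2=N-2-m_i\geq2$.
\end{itemize}
The numbers $(d-d_i)/2$ add up to $N-3$. By \eqref{eq:nonscalar}, we may assume that $x_1$ and
$x_2$ are of the second kind. This gives $m_1+m_2\geq N-1$.

If $N=2n+1$, then $m_1=m_2=n$ and all the other summands vanish, as claimed. Let $N=2n$. Then all
$N_i$ are even, so no summand equals $1$. This rules out $m_1=m_2=n$. Hence
$\{m_1,m_2\}=\{n,n-1\}$ and the other classes are central. We then find
\[
\dim Y=(n^2-n)+(n^2+n-2)<2n^2=\dim G+r,
\]
in contradiction with \eqref{eq:dimbound}.
\end{proof}

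\begin{prop}\label{prop:typeB}
Let $G=\Spin_{2n+1}$ and $m=2$. For $i=1,2$, assume that $C_i$ has an eigenvalue $a_i\neq\pm1$ of
multiplicity $n$. Then for every $t\in T^\circ$, the variety $Y_t\GIT T$ is a finite set with at
least $2^{\lfloor n/2\rfloor}$ points.
\end{prop}

\begin{proof}
We write $Y_n$ and $c_n$ to indicate the rank. The class $C_i$ maps isomorphically onto the class
$\SO(V)/\GL_n$. So $\dim Y_n=2n(n+1)=\dim G+n$, and $Y_t\GIT T$ is finite. We prove by induction
that a general pair has trivial stabilizer in $\SO(V)$ and that $c_n\geq2^{\lfloor n/2\rfloor}$.
This is clear for $n=0,1$.

The first assertion implies that $\psi$ is dominant. Hence $c_n$ is the degree of the induced map
$\bar\psi\colon Y_n\GIT G\to T/W$ between $n$-dimensional varieties. It also implies that a general
pair acts irreducibly on $V$. Indeed, Lemma \ref{lem:generic} excludes invariant isotropic
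subspaces, and an orthogonal decomposition would give a non-trivial element of the stabilizer.

Let $n\geq2$ and write $V=(\C^2\otimes\C^2)\oplus V'$. Take a general pair $h_1,h_2\in\SL_2$ with
eigenvalues $a_1^{\pm1}$ and $a_2^{\pm1}$, and a general pair $(x_1',x_2')\in Y_{n-2}$. Set
\[
y=\bigl((h_1\otimes1)\oplus x_1',\ (h_2\otimes1)\oplus x_2'\bigr)\in Y_n.
\]
The orbit of $y$ is closed. Its stabilizer in $\SO(V)$ is the long root subgroup
$S=1\otimes\SL_2$. The normal space to the orbit has dimension $n+3$, and its $S$-fixed part has
dimension
\[
(4+\dim Y_{n-2})-(3+\dim\SO(V'))=n-1.
\]
The $S$-module $\fg/\operatorname{Lie}S$ is a sum of trivial and standard representations, and so
the same is true of $T_yY_n$. The normal space is therefore $\C^{n-1}\oplus\C^2\oplus\C^2$, with
trivial action on the first summand. By Luna's theorem, a general pair in $Y_n$ has trivial
stabilizer.

The quotient map of the normal space is $(p,v,w)\mapsto(p,v\wedge w)$. It is smooth at $(0,v,0)$
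for $v\neq0$. These points have infinite stabilizer, so $\psi$ is not smooth at the corresponding
points of $Y_n$, by Lemma \ref{lem:differential}(2). We conclude that $Y_n\GIT G$ is smooth at the
image of $y$, and that $\bar\psi$ is not \'etale there.

Now fix $(h_1,h_2)$, and let $(x_1',x_2')$ run over the $c_{n-2}$ orbits in a general fibre of
$\psi$ for $Y_{n-2}$. This produces $c_{n-2}$ distinct points in one fibre of $\bar\psi$. As the data
vary, the image of these points runs over a dense subset of a divisor in $T/W$. So for general data
this fibre is finite. Each of our points has local degree at least two, and hence
$c_n\geq2c_{n-2}$.
\end{proof}

Central classes can be absorbed into $t$, so these two propositions prove Theorem \ref{thmB}(2).

\subsection{Symplectic groups}

Let $G=\Sp_{2n}$ with $n\geq2$, and let $\Sigma$ be as in Theorem \ref{thmB}. For $\epsilon=\pm1$, put
$p_\epsilon(g)=\det(g-\epsilon)$. These are two non-proportional irreducible elements of $\C[T/W]$.
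The next lemma is a variant of the classical Killing--Coxeter formula for a product of reflections.

\begin{lem}\label{lem:square}
If $\epsilon\in\Sigma$, then $p_\epsilon\circ\mu$ is a square in $\C[Y]$.
\end{lem}

\begin{proof}
After replacing $x_i$ by $\epsilon_ix_i$, we may assume that all signs equal $1$. The spaces
$V_i=\im(x_i-1)$ are symplectic, and $\sum_i\dim V_i=2n$. Let $J\colon\bigoplus_iV_i\to V$ be the sum
map. Its adjoint $J^*$ is given by the orthogonal projections. The identity
\[
x_1\cdots x_m-1=\sum_ix_1\cdots x_{i-1}(x_i-1)
\]
shows that $x_1\cdots x_m-1=JRJ^*$, where $R$ is block triangular with diagonal blocks
$(x_i-1)|_{V_i}$. Take determinants with respect to the symplectic volume forms. Then $\det R$ is a
constant, and $\det J^*=\det J$ is a regular function on $Y$.
\end{proof}

\begin{prop}\label{prop:symplectic}
If $c>0$, then $c=2^{|\Sigma|}$.
\end{prop}

\begin{proof}
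We first show that the root in Theorem \ref{thm:main} cannot be short. Suppose that
$\alpha=\varepsilon_1-\varepsilon_2$, so that $d=4n-2$. Then $e_\alpha$ is a non-degenerate element of
$\operatorname{Sym}^2\Pi\subset\operatorname{Sym}^2V=\fg$, and each $x_i$ acts orthogonally on $\Pi$.
There are three possibilities.
\begin{itemize}
\item The element $x_i$ acts by a sign, of multiplicity $N_i$ in $V$. Then $d_i=2N_i-2$, and
$(d-d_i)/2=2n-N_i$ is even.
\item It acts by a rotation with eigenvalues $a^{\pm1}\neq\pm1$, each of multiplicity $m_i$ in $V$.
Then $d_i=2m_i-2$ and $(d-d_i)/2=2n-m_i\geq n$.
\item It acts by a reflection. Let $2k_i$ and $2l_i$ be the multiplicities of $1$ and $-1$ in $V$.
Then $d_i=2k_i+2l_i$ and $(d-d_i)/2=2n-1-k_i-l_i\geq n-1$.
\end{itemize}
The numbers $(d-d_i)/2$ add up to $2n-1$. The number of reflections is even, since $\mu(y)$ has
determinant one on $\Pi$. Together with \eqref{eq:nonscalar}, this forces exactly two reflections and
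no rotations. By parity, we may assume that $k_1+l_1=n$ and $k_2+l_2=n-1$, and that the other classes
are central. The two centralizers are $\Sp_{2k_1}\times\Sp_{2l_1}$ and
$\Sp_{2k_2}\times\Sp_{2l_2}\times\GL_1$. Hence
\[
\dim Y\leq n^2+(n^2+2n-1)<2n^2+2n=\dim G+r,
\]
which contradicts \eqref{eq:dimbound}.

Write $\tT=\C^n/\nu\Z^n$, with coordinates $\xi_j$ such that $\varepsilon_j=\exp(2\pi\sqrt{-1}\,\xi_j)$.
We have shown that $B$ is unramified over the divisor of the short roots. So $W'$ contains the
reflections in all hyperplanes $\xi_i\pm\xi_j\in\Z$ with $i\neq j$. These reflections generate a
subgroup of index $4$ in $\widetilde W$. They fix the functions $\prod_j2\sin\pi\xi_j$ and
$\prod_j2\cos\pi\xi_j$, whose squares are $p_1$ and $p_{-1}$. Therefore
\[
K_1\subset K_0(\sqrt{p_1},\sqrt{p_{-1}}).
\]

Suppose that $B$ is ramified over $\{p_\epsilon=0\}$, and apply Theorem \ref{thm:main} to this divisor.
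The root $\alpha$ is long, $e_\alpha$ has rank one, and $d=2n$. Each $x_i$ acts on the line
$\im e_\alpha$ by a sign $\epsilon_i$, and $\prod_i\epsilon_i=\epsilon$. Moreover,
$d-d_i=\rank(x_i-\epsilon_i)$. So \eqref{eq:critical} shows that $\epsilon\in\Sigma$. Conversely,
$\sqrt{p_\epsilon}\in K_1$ for every $\epsilon\in\Sigma$, by Lemma \ref{lem:square}. Thus $K_1$ is
generated over $K_0$ by the $\sqrt{p_\epsilon}$ with $\epsilon\in\Sigma$.
\end{proof}

\begin{ex}
Take $m=n$ classes with $\rank(x_i-1)=2$ and without the eigenvalue $-1$. For a general tuple, the $2n$
eigenvectors with eigenvalue different from $1$ form a basis of $V$, and no two of them are orthogonal.
The stabilizer is thus $\{\pm1\}$, so $c>0$. Since $\Sigma=\{1\}$, every generic character variety of this
kind has two components, each of dimension $2n(n-2)$.
\end{ex}

\section{Applications to exceptional groups}

For the exceptional groups, \eqref{eq:critical} has very few solutions, and we examine them one by one.

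\subsection{Groups of type $E$}

\begin{prop}\label{prop:E}
If $G$ has type $E_6$, $E_7$ or $E_8$, then $c\leq1$.
\end{prop}

\begin{proof}
Assume that $c>1$, and put $L_i=Z_G(x_i)$. The projectivization of $G\cdot e_\alpha$ is a partial flag
variety, and the components of the fixed locus of $x_i$ on it are closed $L_i$-orbits. Hence $e_\alpha$ is a
root vector of a simple factor of $L_i$. Let $h_i$ be the Coxeter number of this factor, and let $h$ be that
of $G$. Then $d=2h-2$ and $d_i=2h_i-2$. So \eqref{eq:critical} becomes
\[
\sum_i(h-h_i)=h-1.
\]
We discard the central classes. The simple factors of the remaining $L_i$ are given by proper subdiagrams of
the extended Dynkin diagram, other than the diagram of $G$. This leaves the following possibilities.
\[
\begin{array}{c|c|l|l}
G & h-1 & \text{simple factors} & \text{values of } h-h_i\\ \hline
E_6 & 11 & A_{\leq5},\ D_4,\ D_5 & 4,\ 6,\ 7,\ 8,\ 9,\ 10\\
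E_7 & 17 & A_{\leq7},\ D_4,\ D_5,\ D_6,\ E_6 & 6,\ 8,\ 10,\ 11,\dots,16\\
E_8 & 29 & A_{\leq8},\ D_4,\dots,D_8,\ E_6,\ E_7 & 12,\ 16,\ 18,\ 20,\ 21,\dots,28
\end{array}
\]

For $E_8$ there is no solution. For $E_7$ the only solution is $6+11$, with factors $E_6$ and $A_6$. In this
case $\dim Y\leq54+84<140=\dim G+r$, which contradicts \eqref{eq:dimbound}.

For $E_6$ the only solution is $4+7$. Then $L_1$ has type $D_5$, and $L_2$ has type $A_4$ or $A_4+A_1$. In the
second case $\dim Y=32+50<84=\dim G+r$, which is again impossible. So $L_2$ has type $A_4$. We will show that a
general point of $Y=G/L_1\times G/L_2$ has infinite stabilizer, contrary to Lemma \ref{lem:generic}.

After conjugating each of the two subgroups, we may assume that $T\subset L_2\subset L_1$. The base point of $Y$
then has a closed orbit, with stabilizer $L_2$ and normal space $\fg/\fl_1$. Write $L_2'=\SL(E)$, where $E$ has a
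basis $e_1,\dots,e_5$. The normal space is the sum of a half-spin representation of $D_5$ and its dual:
\[
\fg/\fl_1=\mathbb{S}\oplus\mathbb{S}^*,\qquad
\mathbb{S}=\C\oplus{\textstyle\bigwedge^2}E\oplus{\textstyle\bigwedge^4}E.
\]
The basis vector $e_I\in\mathbb{S}$ has $T$-weight $\beta_I=\beta_\emptyset+\sum_{i\in I}\varepsilon_i$, where
$\pm\varepsilon_i\pm\varepsilon_j$ are the roots of $L_1$.

By the normal form for a pair of alternating forms, a general element of $\bigwedge^2E\oplus(\bigwedge^2E)^*$ is
$\SL(E)$-conjugate into the span of $e_{12}$, $e_{34}$ and their duals. The subgroup $\SL_2\times\SL_2$ fixes
this span pointwise. It moves a general element of $\bigwedge^4E\oplus(\bigwedge^4E)^*$ into the span of
$e_{2345}$, $e_{1245}$, $e_{1234}$ and their duals. So a general normal vector is conjugate to one involving only
the weights
\[
\pm\beta_\emptyset,\quad\pm\beta_{12},\quad\pm\beta_{34},\quad\pm\beta_{1234},\quad
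\pm\beta_{2345},\quad\pm\beta_{1245}.
\]
Since $\beta_\emptyset+\beta_{1234}=\beta_{12}+\beta_{34}$, these weights span a lattice of rank at most $5$. The
vector is therefore fixed by a non-trivial subtorus of $T$, and the claim follows from Luna's theorem.
\end{proof}

\subsection{Proof of Theorem \ref{thmA}}\label{ssec:proofA}

In type $A$, the statement is \cite[Theorem 5.1.1]{HLRV13}. In types $D_n$ with $n\geq4$ and in types $E_n$, the
highest root $\theta$ is a fundamental weight, and every root is conjugate to $\theta$. If none of $C_1,\dots,C_s$
were regular, we could choose $t_i\in C_i\cap T$ with $\theta(t_i)=1$ for all $i$. This would contradict
genericity. So some class is regular, and after a cyclic permutation we may assume that it is $C_s$. The theorem
now follows from Propositions \ref{prop:orthogonal} and \ref{prop:E}. \qed

\subsection{Groups of types $F_4$ and $G_2$}

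\begin{prop}\label{prop:FG}
Assume that the centralizers of the classes $C_1,\dots,C_m$ are conjugate to Levi subgroups. If $G$ has type $G_2$,
then $c\leq1$. If $G$ has type $F_4$, then $c\leq1$, except possibly when exactly two of these classes are
non-central and both have centralizer of type $B_3$.
\end{prop}

\begin{proof}
Assume that $c>1$ and discard the central classes. By the Bala--Carter classification \cite{CM93}, the element
$e_\alpha$ is a root vector of each $Z_G(x_i)$. For $G_2$ we have $d\in\{6,8\}$ and $d_i=2$, so \eqref{eq:critical}
has no solution.

For $F_4$, the sum in \eqref{eq:critical} has at least two terms. If $\alpha$ is short, then $d=22$ and $d_i\leq10$,
which is impossible. If $\alpha$ is long, then $d=16$ and $d_i\leq8$, with equality only for the Levi subgroup of
type $B_3$.
\end{proof}

\end{document}
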